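\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pl}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\Up}{\mathcal U_p}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short construction of bubble towers]{A short construction of sign-changing bubble towers\\ for the 2D Lane-Emden problem}
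\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pistoia and Ricciardi proved that, for large exponents, the Lane-Emden problem in a symmetric planar domain has solutions shaped like alternating towers of Liouville bubbles. We give a short proof by perturbing an exact radial solution. The same proof produces towers at non-degenerate critical points of the Robin function in domains without symmetry.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

This paper concerns the Lane-Emden problem
\begin{equation}
\label{eq:pb}
\left\{
\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{in }\Om\\
u&=0&&\text{on }\pl\Om
\end{aligned}
\right.
\end{equation}
in a smooth bounded domain $\Om\subset\rr^2$, in the limit $p\to+\infty$.

Ren and Wei \cite{RW} showed that least energy solutions concentrate at one point, and Adimurthi and Grossi \cite{AG} identified their profile as a solution of the Liouville equation $-\Delta U=e^U$. Solutions with several separate peaks of either sign were constructed by Esposito, Musso and Pistoia \cite{EMP1,EMP2}. The position of the peaks is governed by the Dirichlet Green's function $G$ and the Robin function $h$, which we write as
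\[
G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}+H(x,y),\qquad h(x)=H(x,x).
\]

Peaks of opposite sign can also form at the same point on different scales. For radial solutions in the disk this was found by Grossi, Grumiau and Pacella \cite{GGP} in the case of two nodal regions, and by Ianni and Salda\~na \cite{IS} in general. De Marchis, Ianni and Pacella \cite{DIP} studied towers under a discrete rotational symmetry. Pistoia and Ricciardi \cite{PR}, building on \cite{EMP1,GP}, constructed towers of any height in every domain with $0\in\Om=-\Om$. Later work deals with clusters of bubbles \cite{BIP} and with general bubble trees \cite{WWWZ}.

Our purpose is to give a short proof of the theorem of \cite{PR}. Its statement requires a few definitions. For $\al\ge2$ and $\de>0$ let
\[
U_{\al,\de}(x)=\ln\frac{2\al^2\de^\al}{(\de^\al+|x|^\al)^2},\qquad
V_\al(y)=\ln\frac{2\al^2|y|^{\al-2}}{(1+|y|^\al)^2}.
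\]
The bubble $U_{\al,\de}$ solves $-\Delta U=|x|^{\al-2}e^U$. As in \cite{EMP1,PR}, it is corrected by the locally bounded radial solutions $w^0_\al$, $w^1_\al$ of
\begin{equation}
\label{def:w}
\Delta w_\al^\ell+e^{V_\al}w_\al^\ell=e^{V_\al}\varphi_\al^\ell\quad\text{in }\rr^2,
\qquad w_\al^\ell(y)=C_\al^\ell\ln|y|+O(|y|^{-1})\quad\text{as }|y|\to\infty,
\end{equation}
where the $C_\al^\ell$ are constants and
\[
\varphi^0_\al=\frac{V_\al^2}2,\qquad
\varphi^1_\al=V_\al w_\al^0-\frac{V_\al^3}3-\frac12\Big(w_\al^0-\frac{V_\al^2}2\Big)^2;
\]
see \cite{CI} and Lemma~\ref{lem:w} in the Appendix. Finally, $P$ is the projection on $H_0^1(\Om)$, defined by $\Delta Pu=\Delta u$ in $\Om$ and $Pu=0$ on $\pl\Om$.

\begin{thm}[Pistoia--Ricciardi]
\label{thm:main}
Assume that $0\in\Om=-\Om$ and let $k\ge1$. There are constants $p_0,C>0$ and $b_1>\dots>b_k>0$ such that for every $p\ge p_0$ problem \eqref{eq:pb} has an even solution $u_p=\Up+\omega_p$ with
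\[
\Up=\sum_{i=1}^k(-1)^{i-1}\tau_iP\Big(U_{\al_i,\de_i}+\frac{w^0_{\al_i}(\cdot/\de_i)}p+\frac{w^1_{\al_i}(\cdot/\de_i)}{p^2}\Big),
\qquad \|\omega_p\|_{L^\infty(\Om)}\le\frac C{p^3}.
\]
The parameters depend on $p$ and satisfy
\[
2=\al_1<\dots<\al_k\le C,\qquad \de_i=C_ie^{-b_ip}\ \text{ with }\ C^{-1}\le C_i\le C,\qquad p\tau_i\to e^{2b_i}.
\]
The solution has exactly $k$ nodal regions. In particular, it changes sign if $k\ge2$.
\end{thm}

This is \cite[Theorem 1.1]{PR}, together with the bound on $\omega_p$ from Section~8 and the nodal count from Remark~1.1 of that paper. We use the symmetry of $\Om$ only in the last step of the proof. A small change in that step gives the extension conjectured in \cite[Remark~1.2]{PR}.

\begin{thm}
\label{thm:general}
Let $\Om$ be any smooth bounded domain and let $D\Subset\Om$ be open, with $\nabla h\ne0$ on $\pl D$ and $\deg(\nabla h,D,0)\ne0$. Then the conclusions of Theorem~\ref{thm:main}, apart from evenness, hold with the tower centered at a point $\xi_p\in D$ such that $\nabla h(\xi_p)\to0$. In particular, towers of every height concentrate at each non-degenerate critical point of $h$.
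\end{thm}

\begin{rmk}
The proof rests on two choices. First, we perturb an \emph{exact} radial solution instead of $\Up$. It is made of $k$ arcs glued at their zeros, so there are no interactions between bubbles to estimate. The functions $w^0_\al,w^1_\al$ serve only to describe a single arc.

Second, we require the perturbation to be $O(|x|^{3/2})$, and in exchange we allow the solution to have affine boundary values. This weight excludes the approximate kernel produced by translations and by the $k$ dilations, so the linearized operator has a uniformly bounded inverse. Thus the shrinking annuli, the explicit integrals, the $2k\times2k$ determinant and the barriers of \cite{PR} are not needed. In a symmetric domain the boundary value is a constant, which we remove by rescaling the radial solution. Only textbook results are used without proof.
\end{rmk}

\begin{rmk}
Several ideas come from earlier work. Using a weight that avoids the indicial roots, and recovering the low Fourier modes from geometric parameters, is a standard device in gluing constructions; see Baraket and Pacard \cite{BP} and Pacard and Rivi\`ere \cite{PaRi}. Closest in method is the work of Ge, Jing and Pacard \cite{GJP}, who obtain positive towers in higher dimensions from solutions of the radial equation. Exact radial solutions are also used by Guo and Pu \cite{GuPu} for positive peaks of the planar Lane-Emden system. The limit exponents $\al_i^0$ below and their bounds are due to Ianni and Salda\~na \cite{IS}. Their role in the spectrum of the linearized operator in the disk was established by Amadori, De Marchis and Ianni \cite{ADI}. Lemma~\ref{lem:liouville} is a weighted variant of the non-degeneracy theorem of del Pino, Esposito and Musso \cite{DEM}.
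\end{rmk}

Section~\ref{sec:radial} constructs the radial solution and fixes the parameters. Section~\ref{sec:lin} inverts the linearized operator, and Section~\ref{sec:fixed} proves both theorems. Two elementary lemmas are left to the Appendix.

\section{The radial tower and choice of parameters}
\label{sec:radial}

\subsection{Notation}
Throughout, $k$ is fixed and $p$ is large. Constants $c,C>0$ and error terms are uniform in $p$ and in the parameters $\al\in[2,8k]$ and $T\in[-M,M]$ used below.

The substitution $v=p^{p/(p-1)}u$ turns the equation in \eqref{eq:pb} into
\begin{equation}
\label{eq:v}
-\Delta v=f_p(v),\qquad f_p(v):=\Big|\frac vp\Big|^{p-1}\frac vp.
\end{equation}
Note that $f_p'(v)=|v/p|^{p-1}$ and $|f_p''(v)|\le|v/p|^{p-2}$. For a radial function $z(t)$ of $t=\ln|x|$, equation \eqref{eq:v} reads
\begin{equation}
\label{eq:ode}
z''+e^{2t}f_p(z)=0.
\end{equation}
If $z$ solves \eqref{eq:ode}, so does $\pm e^{-2t_0/(p-1)}z(t-t_0)$ for every $t_0\in\rr$.

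When the variable is called $s$, we regard $V_\al$, $w^\ell_\al$, $\varphi_\al^\ell$ as functions of $s=\ln|y|$. We set
\[
q_\al(s):=e^{2s+V_\al(s)}=-V_\al''(s)=\frac{\al^2}2\sech^2\frac{\al s}2,
\qquad W_\al:=p+V_\al+\frac{w_\al^0}p+\frac{w_\al^1}{p^2}.
\]
By \eqref{def:w},
\begin{equation}
\label{eq:W}
-W_\al''=q_\al\Big(1+\frac{w_\al^0-\varphi_\al^0}p+\frac{w_\al^1-\varphi_\al^1}{p^2}\Big).
\end{equation}
By Lemma~\ref{lem:w}, the functions $V_\al,w_\al^0,w_\al^1$ are $O(1+|s|)$ and have bounded derivatives. Moreover, as $s\to-\infty$, the function $W_\al$ agrees up to $O(e^s)$, together with its derivative, with the line
\[
\Lambda_\al(s):=p+\ln(2\al^2)+\frac{w_\al^0(-\infty)}p+\frac{w_\al^1(-\infty)}{p^2}+(\al-2)s.
\]
The number $\Lambda_\al(0)=p+O(1)$ depends continuously on $\al$.

\subsection{The parameters}
For $a,\bar a>0$ let
\[
\Phi(a,\bar a):=\ln\frac{\bar a}a-\frac2a-\frac2{\bar a}.
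\]
The function $\Phi(a,\cdot)$ has positive derivative, is negative at $a$, and tends to $+\infty$. Hence the relations
\begin{equation}
\label{def:alpha0}
\al_1^0=2,\qquad\Phi(\al_i^0+2,\al_{i+1}^0-2)=0
\end{equation}
define an increasing sequence. We also set
\[
b_k=\frac1{\al_k^0+2},\qquad b_i=b_{i+1}+\frac1{\al_i^0+2}+\frac1{\al_{i+1}^0-2},\qquad
\ga=(-1)^{k-1}e^{2b_k}(\al_k^0+2).
\]
This section proves the following two propositions.

\begin{prop}[Bounds for the $\al_i^0$'s]
\label{prop:alpha}
For $i\ge2$ we have $8i-6<\al_i^0<8i-4$. Consequently $\al_i^0/2\notin\{2,3,\dots\}$ for every $i\ge1$.
\end{prop}

\begin{prop}[The radial tower]
\label{prop:radial}
Fix $M>0$ and let $B=\{|x|\le e^M\}$. For $p$ large and $|T|\le M$ there are parameters
\[
\al_1=2,\qquad\al_i=\al_i^0+O(1/p),\qquad\de_i=e^{-b_ip+O(1)},\qquad\la_i=\de_i^{-2/(p-1)},
\]
and a radial solution $Z=Z_T\in C^2(B)$ of \eqref{eq:v}, continuous in $T$, with the following properties. Set
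\[
\widetilde U_i=U_{\al_i,\de_i}+\frac{w^0_{\al_i}(\cdot/\de_i)}p+\frac{w^1_{\al_i}(\cdot/\de_i)}{p^2},
\qquad\rho(x)=\sum_{i=1}^k\min\Big\{\frac{|x|}{\de_i},\frac{\de_i}{|x|}\Big\}.
\]
\begin{enumerate}
\item[(i)] $Z\to\ga(T-\ln|x|)$ in $C^2_{\rm loc}(B\setminus\{0\})$ as $p\to\infty$.
\item[(ii)] For each $\kappa\ge0$ and $j=1,2$ we have $|x|^2\big((|Z|+\kappa)/p\big)^{p-j}\le C_\kappa\,\rho$ in $B$.
\item[(iii)] The value of $|x|^2f_p'(Z)$ at $|x|=\de_ie^s$ tends to $q_{\al_i^0}(s)$, locally uniformly in $s$.
\item[(iv)] $|x|^2\,\big|\Delta\big(Z-\sum_i(-1)^{i-1}\la_i\widetilde U_i\big)\big|\le Cp^{-3}\rho$ in $B$.
\item[(v)] In $\{|x|<e^T\}$ the function $Z$ vanishes on exactly $k-1$ circles, of radius less than $\de_k$. Moreover $|x\cdot\nabla Z|\ge c$ wherever $|Z|\le1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
Let $a=\al_i^0+2\ge4$, $\bar a=\al_{i+1}^0-2$ and $d=\bar a-a>0$. The midpoint and trapezoid rules for $\int_a^{\bar a}dx/x$, together with \eqref{def:alpha0}, give
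\[
\frac{2d}{a+\bar a}<\frac2a+\frac2{\bar a}<\frac d2\Big(\frac1a+\frac1{\bar a}\Big),
\qquad\text{that is,}\qquad
4<d<\frac{(a+\bar a)^2}{a\bar a}=4+d\Big(\frac1a-\frac1{\bar a}\Big).
\]
In particular $d<4+d/4$, so $d<16/3$. Therefore
\[
0<\al_{i+1}^0-\al_i^0-8=d-4<\frac{16}3\Big(\frac1{\al_i^0+2}-\frac1{\al_{i+1}^0+2}\Big).
\]
Summing, we get $0<\al_i^0-(8i-6)<4/3$ for $i\ge2$.
\end{proof}

To prove Proposition~\ref{prop:radial} we first describe one arc of $Z$. All tails are controlled by one inequality: for $\kappa\ge0$ and $j=0,1,2$,
\begin{equation}
\label{eq:tail}
\eta\le p+V_\al(s)+\frac{|s|}4+\kappa
\quad\Longrightarrow\quad
e^{2s}\Big(\frac\eta p\Big)_+^{p-j}\le C_\kappa e^{-3|s|/2}.
\end{equation}
Indeed, since $(\eta/p)_+\le e^{(\eta-p)/p}$, the quantity to be estimated is at most $q_\al\exp(|s|/4+\kappa+2|V_\al|/p)$, and $q_\al\le Ce^{-2|s|}$.

\begin{lemma}[One arc]
\label{lem:arc}
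For $\al\in[2,8k]$ and $p$ large, the equation $Y''+e^{2s}(Y/p)_+^p=0$ has a solution $Y=Y_\al$ on $\rr$ such that
\begin{equation}
\label{eq:arc}
\frac{|Y-W_\al|}{1+|s|}+|Y'-W_\al'|+e^{|s|}\,|Y''-W_\al''|\le\frac C{p^3}.
\end{equation}
It is positive exactly on an interval $(-L_\al^-,L_\al^+)$, and
\begin{equation}
\label{eq:right}
L_\al^+=\frac p{\al+2}+O(1),\qquad Y'(L_\al^+)=-(\al+2)+O(1/p).
\end{equation}
If $\al>2$, then $L_\al^-=\Lambda_\al(0)/(\al-2)$ and $Y'(-L_\al^-)=\al-2$. If $\al=2$, then $L_\al^-=\infty$, $Y$ is decreasing, and $Y(\ln|x|)$ is $C^2$ at the origin.
\end{lemma}

\begin{proof}
We drop the index $\al$. If $\al>2$, let $Y$ be the solution which equals $\Lambda$ on the half-line $\{\Lambda\le0\}$. If $\al=2$, then $\Lambda$ is constant, and we take the regular radial solution with this value at the origin. In both cases $Y$ is concave and $Y\le\Lambda$, so $Y$ exists on all of $\rr$. The difference $E=Y-W$ and its derivative are $O(e^s)$ at $-\infty$.

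\emph{Claim.} $|W''+e^{2s}(W/p)_+^p|\le Cp^{-3}e^{-|s|}$ on $\rr$.

For $|s|\ge p^{1/4}$ both terms are $O(e^{-3|s|/2})$ by \eqref{eq:W} and \eqref{eq:tail}, which is enough. For $|s|\le p^{1/4}$, Taylor's formula gives
\[
p\ln\frac Wp=V+\frac{w^0-V^2/2}p+\frac{w^1-Vw^0+V^3/3}{p^2}+O\Big(\frac{1+s^4}{p^3}\Big),
\]
and hence
\[
e^{2s}\Big(\frac Wp\Big)^p=q\Big(1+\frac{w^0-\varphi^0}p+\frac{w^1-\varphi^1}{p^2}+O\Big(\frac{1+s^6}{p^3}\Big)\Big).
\]
Comparison with \eqref{eq:W} proves the claim.

Let $d(s)=|E(s)|/(1+|s|)$, and let $(-\infty,s_*)$ be the maximal half-line on which $d<1/8$. There both $Y$ and $W$ are at most $p+V+(1+|s|)/4$. By the claim, the mean value theorem and \eqref{eq:tail},
\begin{equation}
\label{eq:E}
|E''|\le Cp^{-3}e^{-|s|}+Ce^{-3|s|/2}|E|\qquad\text{for }s<s_*.
\end{equation}
Since $E(s)=\int_{-\infty}^s(s-\si)E''(\si)\,d\si$ and $s-\si\le(1+|s|)(1+|\si|)$, it follows that
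\[
d(s)\le Cp^{-3}+C\int_{-\infty}^s(1+|\si|)^2e^{-3|\si|/2}d(\si)\,d\si.
\]
Gronwall's inequality gives $d\le Cp^{-3}$. Thus $s_*=+\infty$, and \eqref{eq:arc} follows from \eqref{eq:E}.

In particular $Y=p+V+O((1+|s|)/p)$ and $Y'=V'+O(1/p)$. For $s\ge0$ we have $V=-(\al+2)s+O(1)$ and $V'=-(\al+2)+O(e^{-2s})$, which gives \eqref{eq:right}. The remaining assertions follow from the concavity and the definition of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}, Part 1: gluing the arcs]
We write $Y_i$, $L_i^\pm$ for $Y_{\al_i}$, $L_{\al_i}^\pm$. Let $\al_1=2$. Given $\al_i=\al_i^0+O(1/p)$, we choose $\al_{i+1}$ as a solution $\al$ of
\begin{equation}
\label{eq:match}
\ln\frac{\al-2}{|Y_i'(L_i^+)|}-\frac{2(L_i^++L_\al^-)}{p-1}=0.
\end{equation}
For $\al$ near $\al_{i+1}^0$ the left hand side is continuous and equals $\Phi(\al_i^0+2,\al-2)+O(1/p)$, by Lemma~\ref{lem:arc}. Since $\pl_{\bar a}\Phi>0$, the intermediate value theorem provides a solution $\al_{i+1}=\al_{i+1}^0+O(1/p)$.

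Next define
\[
t_k=T-L_k^+,\qquad t_i=t_{i+1}-L_{i+1}^--L_i^+,\qquad\de_i=e^{t_i}.
\]
Then $t_i=-b_ip+O(1)$ and $\la_i\to e^{2b_i}>1$. The intervals $I_i=(t_i-L_i^-,t_i+L_i^+]$ partition $(-\infty,T]$, and we set
\[
z(t)=(-1)^{i-1}\la_iY_i(t-t_i)\qquad\text{for }t\in I_i.
\]
By scaling invariance each piece solves \eqref{eq:ode}. Consecutive pieces vanish at their common endpoint. Their slopes agree there, because \eqref{eq:match} says that $\la_i|Y_i'(L_i^+)|=\la_{i+1}(\al_{i+1}-2)$. Hence $z$ solves \eqref{eq:ode} on $(-\infty,T]$.

We have $z(T)=0$ and $z'(T)\to-\ga$, and $f_p\to0$ locally uniformly. By continuous dependence, $z$ extends as a solution up to $t=M$ and tends to $\ga(T-t)$ in $C^2$ on bounded intervals. Thus $Z(x)=z(\ln|x|)$ satisfies (i). A change of $T$ only rescales $Z$, so $Z$ is continuous in $T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}, Part 2: the estimates]
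Note that $\rho=\sum_ie^{-|t-t_i|}$. For $t\in I_i$ and $s=t-t_i$ we have
\[
e^{2t}\Big(\frac{|z|+\kappa}p\Big)^{p-j}=\la_i^{1-j}\,e^{2s}\Big(\frac{Y_i(s)+\kappa/\la_i}p\Big)^{p-j}.
\]
By \eqref{eq:arc} and \eqref{eq:tail} this gives (iii), and also (ii) for $t\le T$. On $[T,M]$ the function $z$ is bounded and $\rho\ge ce^{-b_kp}$. So the left hand side of (ii) and $|z''|$ are both at most $C(C_\kappa/p)^{p-2}=O(p^{-3}\rho)$ there. This completes (ii). Since $Y_i''(t-t_i)$ vanishes outside $I_i$, it also shows that
\[
|x|^2\Delta Z=z''(t)=\sum_{i=1}^k(-1)^{i-1}\la_iY_i''(t-t_i)+O(p^{-3}\rho)\qquad\text{for all }t\le M.
\]
The functions $\widetilde U_i$ and $W_{\al_i}(t-t_i)$ differ by an affine function of $t$. Hence $|x|^2\Delta\widetilde U_i=W_{\al_i}''(t-t_i)$, and (iv) follows from \eqref{eq:arc}.

The first assertion in (v) holds by construction, and for $t\ge T$ the second follows from (i). If $t\in I_i$ and $|z(t)|\le1$, then $Y_i(s)\le1$ and $|s|\le Cp$; for $i=1$ we use here that $Y_1$ is decreasing. Since $Y_i(0)=p+O(1)$, concavity gives $|Y_i'(s)|\ge(Y_i(0)-1)/|s|\ge c$.
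\end{proof}

\section{The linearized problem: a uniform weighted estimate}
\label{sec:lin}

From now on $0\in\Om$, and we fix $M$ with $e^M>\diam\Om$ and $M\ge2\pi|h(0)|+1$. No symmetry is assumed until the proof of Theorem~\ref{thm:main}. We work in the Banach space
\[
X=\Big\{\phi\in C(\overline\Om):\ \|\phi\|_*:=\sup_{x\ne0}\frac{|\phi(x)|}{|x|^{3/2}}<\infty\Big\}.
\]
Let $\cG$ be the Green operator of $\Om$, let $\Pi g=g(0)+\nabla g(0)\cdot x$, and set
\[
K=(I-\Pi)\cG,\qquad Q=f_p'(Z),\qquad\cL\phi=\phi-K(Q\phi).
\]
Thus $\cL$ is an integral form of $-\Delta-Q$, with boundary values taken modulo affine functions. Here we prove the following.

\begin{prop}
\label{prop:lin}
For $p$ large and $|T|\le M$, the operator $\cL:X\to X$ is invertible and $\|\cL^{-1}\|\le C$.
\end{prop}

The $W^{2,q}$ estimates \cite[Chapter 9]{GT} and Morrey's embedding show that $\cG$ is bounded from $L^3(\Om)$ to $C^1(\overline\Om)$ and from $L^\infty(\Om)$ to $C^{1,3/4}(\overline\Om)$. By scaling, the $L^3$ norm of $\rho\,|x|^{-1/2}$ is $O(\de_k^{1/6})$. Therefore
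\begin{equation}
\label{eq:small}
|g|\le\rho\,|x|^{-1/2}\quad\Longrightarrow\quad\|\cG g\|_{C^1(\overline\Om)}\le C\de_k^{1/6}.
\end{equation}
The exponent $3/2$ is chosen because it lies strictly between the Fourier modes $1$ and $2$, as the next lemma shows.

\begin{lemma}
\label{lem:liouville}
Let $\beta\ge0$ with $\beta\notin\{2,3,\dots\}$. If $\chi$ satisfies
\[
\chi_{ss}+\chi_{\theta\theta}+2\beta^2\sech^2(\beta s)\,\chi=0,\qquad|\chi|\le Ce^{3s/2}\qquad\text{on }\rr\times S^1,
\]
then $\chi=0$.
\end{lemma}

\begin{proof}
The coefficient $g(s)$ of $e^{\pm im\theta}$ in the Fourier series of $\chi$ is $O(e^{3s/2})$ and solves
\[
g''-m^2g+2\beta^2\sech^2(\beta s)\,g=0.
\]
The potential is zero or decays exponentially. Hence there is a fundamental system asymptotic at $-\infty$ to $1,s$ if $m=0$, and to $e^s,e^{-s}$ if $m=1$. In these two cases the bound at $-\infty$ forces $g=0$.

For $m\ge2$, differentiation shows that $g_\pm(s)=e^{\pm ms}(m\mp\beta\tanh\beta s)$ are solutions. As $s\to\pm\infty$ we have $g_\pm\sim(m-\beta)e^{m|s|}$, while $g_\mp\to0$. Since $m\ne\beta$ they are independent, so $g=c_+g_++c_-g_-$. The bound at $-\infty$ gives $c_-=0$. The bound at $+\infty$ gives $c_+=0$, because $m>3/2$.
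\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
For fixed $p$ the map $\phi\mapsto\cG(Q\phi)$ is compact from $X$ to $C^{1,1/2}(\overline\Om)$, and $I-\Pi$ is bounded from $C^{1,1/2}(\overline\Om)$ to $X$. By the Fredholm alternative it suffices to prove that $\|\phi\|_*\le C\|\cL\phi\|_*$.

Suppose this fails. Then there are $p_n\to\infty$, $T_n$ and $\phi_n$ such that
\[
\|\phi_n\|_*=1,\qquad\|\phi_n-\chi_n\|_*\to0,\qquad\text{where }\chi_n=K(Q_n\phi_n).
\]
Choose $x_n\ne0$ with $|\chi_n(x_n)|\ge\frac12|x_n|^{3/2}$. By Proposition~\ref{prop:radial}(ii) we have $|Q_n\phi_n|\le C\rho\,|x|^{-1/2}$, so $\chi_n\to0$ uniformly by \eqref{eq:small}. Hence $r_n:=|x_n|\to0$.

Write $x=r_ne^{s+i\theta}$, and regard $\widetilde\chi_n=r_n^{-3/2}\chi_n$ and $\widetilde Q_n=|x|^2Q_n$ as functions of $(s,\theta)$. On sets which exhaust $\rr\times S^1$ they satisfy
\[
-(\pl_s^2+\pl_\theta^2)\widetilde\chi_n=\widetilde Q_n\big(\widetilde\chi_n+o(1)e^{3s/2}\big),\qquad
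|\widetilde\chi_n|\le2e^{3s/2},\qquad\max_\theta|\widetilde\chi_n(0,\theta)|\ge\frac12.
\]
Along a subsequence one of two cases occurs. If $|\ln(r_n/\de_j)|\to\infty$ for every $j$, then $\widetilde Q_n\to0$ locally uniformly by Proposition~\ref{prop:radial}(ii). If $\ln(r_n/\de_j)$ converges for some $j$, then $\widetilde Q_n$ tends locally uniformly to a translate of $q_{\al_j^0}$ by Proposition~\ref{prop:radial}(iii).

By interior estimates, a subsequence of $\widetilde\chi_n$ converges in $C^1_{\rm loc}$ to a nonzero limit. After a translation in $s$, this limit satisfies the hypotheses of Lemma~\ref{lem:liouville} with $\beta=0$ or $\beta=\al_j^0/2$. These values are admissible by Proposition~\ref{prop:alpha}, and we have a contradiction.
\end{proof}

\section{The fixed point argument and the boundary condition}
\label{sec:fixed}

Let $\psi=Z-PZ$ be the harmonic function equal to $Z$ on $\pl\Om$. Since $2\pi H(x,0)=\ln|x|$ on $\pl\Om$, Proposition~\ref{prop:radial}(i) gives
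\begin{equation}
\label{eq:psi}
\psi=\ga\big(T-2\pi H(\cdot,0)\big)+o(1)\qquad\text{in }C^1(\overline\Om).
\end{equation}
We look for $v=Z+\phi$, where $\phi\in X$ solves
\begin{equation}
\label{eq:fixed}
\phi=(I-\Pi)\big(\cG F(\phi)-\psi\big),\qquad F(\phi):=f_p(Z+\phi)-f_p(Z).
\end{equation}
For such a $\phi$ we have
\begin{equation}
\label{eq:decomp}
v=PZ+\cG F(\phi)+\cA_T,\qquad\cA_T:=\Pi\big(\psi-\cG F(\phi)\big).
\end{equation}
Hence $v$ solves \eqref{eq:v} in $\Om$, classically by elliptic regularity, and it equals the affine function $\cA_T$ on $\pl\Om$.

\begin{prop}
\label{prop:fixed}
There is $R>0$ such that, for $p$ large and $|T|\le M$, equation \eqref{eq:fixed} has a unique solution with $\|\phi\|_*\le R$. It satisfies $\|\cG F(\phi)\|_{C^1(\overline\Om)}\le C\de_k^{1/6}$. The coefficients of $\cA_T$ are continuous in $T$, and
\begin{equation}
\label{eq:A}
\cA_T(0)=\ga\big(T-2\pi h(0)\big)+o(1),\qquad\nabla\cA_T=-\pi\ga\nabla h(0)+o(1).
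\end{equation}
\end{prop}

\begin{proof}
With $N(\phi)=F(\phi)-Q\phi$, equation \eqref{eq:fixed} is equivalent to
\[
\phi=\cT(\phi):=\cL^{-1}\big(KN(\phi)-(I-\Pi)\psi\big).
\]
By Proposition~\ref{prop:lin}, Lemma~\ref{lem:green}(i) and \eqref{eq:psi}, there is $R$ independent of $p$ and $T$ such that $\|\cT(0)\|_*\le R/2$. Let $\|\phi_1\|_*,\|\phi_2\|_*\le R$. These functions are uniformly bounded, so Proposition~\ref{prop:radial}(ii) with $j=2$ and the inequality $\rho\,|x|\le k\de_k$ yield
\[
|N(\phi_1)-N(\phi_2)|\le C\frac\rho{|x|^2}\big(|\phi_1|+|\phi_2|\big)|\phi_1-\phi_2|
\le C\rho\,|x|\,\|\phi_1-\phi_2\|_*\le C\de_k\|\phi_1-\phi_2\|_*.
\]
The operator $K:L^\infty(\Om)\to X$ is bounded, since $\cG$ is bounded into $C^{1,3/4}(\overline\Om)$. Thus $\cT$ has Lipschitz constant $O(\de_k)$ on the closed ball of radius $R$, and for large $p$ it is a contraction of this ball into itself.

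Proposition~\ref{prop:radial}(ii) with $j=1$ gives $|F(\phi)|\le C\rho\,|x|^{-1/2}$, so the bound on $\cG F(\phi)$ follows from \eqref{eq:small}. Together with \eqref{eq:psi} and $\nabla h(0)=2\nabla_xH(0,0)$, it gives \eqref{eq:A}.

Finally, fix $p$ and let $T_n\to T$. The corresponding $Z_n$ and $\psi_n$ converge in $C^1(\overline\Om)$, and the functions $\cG F_n(\phi_n)$ are bounded in $C^{1,3/4}(\overline\Om)$. So $(\phi_n)$ is precompact in $C^1(\overline\Om)$. Every limit point solves \eqref{eq:fixed} for $T$ and has $\|\cdot\|_*$ norm at most $R$. By uniqueness $\phi_n\to\phi$, and hence $\cA_{T_n}\to\cA_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Since $\Om=-\Om$, the function $\phi(-x)$ also solves \eqref{eq:fixed}. By uniqueness $\phi$ is even, so $\cA_T$ is a constant. By \eqref{eq:A} this constant has opposite signs at $T=2\pi h(0)\pm1$, and therefore it vanishes for some $T$ in between. For this $T$, the function $u_p=p^{-p/(p-1)}v$ solves \eqref{eq:pb}.

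\emph{Profile.} Take $\al_i,\de_i$ from Proposition~\ref{prop:radial} and set $\tau_i=p^{-p/(p-1)}\la_i$. These parameters have the stated properties. By \eqref{eq:decomp},
\[
p^{p/(p-1)}\omega_p=P\Big(Z-\sum_{i=1}^k(-1)^{i-1}\la_i\widetilde U_i\Big)+\cG F(\phi).
\]
By Proposition~\ref{prop:radial}(iv) and Lemma~\ref{lem:green}(ii), the first term is bounded in absolute value by $Cp^{-3}\cG(\rho\,|x|^{-2})\le Cp^{-2}$. The second term is $O(\de_k^{1/6})$. Hence $\|\omega_p\|_{L^\infty(\Om)}\le Cp^{-3}$.

\emph{Nodal regions.} By \eqref{eq:fixed}, $\phi$ is bounded in $C^1(\overline\Om)$ uniformly in $p$, and $\phi(0)=0$. Fix $r>0$ so small that $|\phi|<1$ and $|x\cdot\nabla\phi|<c$ in $B_r(0)$, with $c$ as in Proposition~\ref{prop:radial}(v), and that $|Z|>1$ on $\pl B_r(0)$ for large $p$. In $B_r(0)$, the function $v$ can vanish only in the set $\{|Z|\le1\}$, which consists of $k-1$ annuli. Across each of them $v$ is strictly monotone along rays and changes sign. So the nodal set of $v$ in $B_r(0)$ consists of $k-1$ nested closed curves. Moreover $v\to2\pi\ga G(\cdot,0)$ in $C^1(\overline\Om\setminus B_r(0))$, by \eqref{eq:psi} and \eqref{eq:decomp}. By Hopf's lemma for $G(\cdot,0)$, the function $v$ has no zeros in $\Om\setminus B_r(0)$ for large $p$.
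\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $M\ge2\pi\max_{\overline D}|h|+1$ with $e^M>\diam\Om$, and repeat the construction with the origin moved to $\xi\in\overline D$. All estimates are uniform in $\xi$, because $\dist(\xi,\pl\Om)$ is bounded below; in the proof of Proposition~\ref{prop:lin} one simply lets $\xi$ depend on $n$. We obtain a solution of \eqref{eq:v} with affine boundary values $\cA_{T,\xi}$. The compactness argument in Proposition~\ref{prop:fixed} shows that these are continuous in $(T,\xi)$. By \eqref{eq:A},
\[
\big(\cA_{T,\xi}(\xi),\nabla\cA_{T,\xi}\big)\to\ga\big(T-2\pi h(\xi),-\pi\nabla h(\xi)\big)
\qquad\text{uniformly on }[-M,M]\times\overline D.
\]
The linear homotopy from the limit map to $\ga(T,-\pi\nabla h(\xi))$ has no zeros on the boundary, so its Brouwer degree is $\pm\deg(\nabla h,D,0)\ne0$. Hence for large $p$ there is $(T_p,\xi_p)$ with $\cA_{T_p,\xi_p}=0$, and necessarily $\nabla h(\xi_p)\to0$. The arguments for the profile and the nodal regions did not use symmetry, and they apply unchanged.
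\end{proof}

\section{Appendix: Elementary facts}

\begin{lemma}[The correction terms]
\label{lem:w}
For $\ell=0,1$, problem \eqref{def:w} has a unique locally bounded radial solution. In the variable $s=\ln|y|$, uniformly for $\al\in[2,8k]$,
\[
w_\al^\ell(s)=w_\al^\ell(-\infty)+O(e^s)\quad\text{for }s\le0,\qquad
w_\al^\ell(s)=C_\al^\ell s+O(e^{-s})\quad\text{for }s\ge0.
\]
These expansions may be differentiated once, and $w_\al^\ell(-\infty)$ and $C_\al^\ell$ are continuous in $\al$.
\end{lemma}

\begin{proof}
The equation is $w''+q_\al w=g$ with $g=q_\al\varphi_\al^\ell$. We have $|g|\le C(1+s^4)e^{-2|s|}$; for $\ell=1$ this uses the result for $\ell=0$. The homogeneous equation has the solutions $\zeta(s)=\tanh(\al s/2)$ and $\widetilde\zeta(s)=s\zeta(s)-2/\al$, with Wronskian $1$. Hence
\[
w(s)=\int_{-\infty}^s\big(\zeta(\si)\widetilde\zeta(s)-\zeta(s)\widetilde\zeta(\si)\big)g(\si)\,d\si+\zeta(s)\int_\rr\si\zeta(\si)g(\si)\,d\si
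\]
is a solution. The expansions can be read from this formula, with
\[
w(-\infty)=-\int_\rr\si\zeta g\,d\si,\qquad C_\al^\ell=\int_\rr\zeta g\,d\si,
\]
because the constant terms at $+\infty$ cancel. Continuity in $\al$ follows by dominated convergence. As a function of $y$, the solution is bounded near the origin and so is its Laplacian, so the equation holds across the origin. Any other solution bounded at $-\infty$ differs from $w$ by a multiple of $\zeta$, and the condition at infinity in \eqref{def:w} forces this multiple to vanish.
\end{proof}

\begin{lemma}[Potential estimates]
\label{lem:green}
With the notation of Section~\ref{sec:lin}:
\begin{enumerate}
\item[(i)] if $\psi\in C(\overline\Om)$ is harmonic in $\Om$, then $\|(I-\Pi)\psi\|_*\le C\|\psi\|_{L^\infty(\Om)}$;
\item[(ii)] $0\le\cG(\rho\,|x|^{-2})\le Cp$ in $\Om$.
\end{enumerate}
\end{lemma}

\begin{proof}
Interior estimates give $|(I-\Pi)\psi|\le C\|\psi\|_{L^\infty(\Om)}|x|^2$ in $\Om$, which proves (i).

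For (ii), the maximum principle gives $2\pi G(x,y)\le\ln(2e^M/|x-y|)$, and the right hand side is nonnegative for all $x,y\in B$. Its mean over the circle $|y|=e^t$ is $\ln(2e^M/\max\{|x|,e^t\})$, which is at most $M+\ln2-t$. Since $\ln\de_i=O(p)$, we conclude that
\[
\cG(\rho\,|x|^{-2})\le\sum_{i=1}^k\int_{-\infty}^M(M+\ln2-t)\,e^{-|t-\ln\de_i|}\,dt\le Cp.\qedhere
\]
\end{proof}

\end{document}
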